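\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,theorem,indentfirst}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem.}[subsection]
\newtheorem{proposition}[theorem]{Proposition.}
\newtheorem{lemma}[theorem]{Lemma.}
{\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition.}
\newtheorem{construction}[theorem]{Construction.}
}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medbreak}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Knl}{K^{\mathrm{nl}}}
\newcommand{\Chf}{\mathbf{C}_{\mathrm{hf}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}

\title{A short proof of the splitting theorem for\\ non-linear projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

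\begin{document}
\maketitle

\hrule\medskip
{\footnotesize We give a short proof of \textsc{H\"uttemann}'s theorem on the
algebraic $K$-theory of sheaves of topological spaces on a projective toric
variety. When the total cofibre of a sheaf is written in terms of the normal
fan, evaluation of global sections becomes an explicit collapse map, and a
rotation through a right angle shows that it induces an equivalence of total
cofibres. The splitting then follows from the additivity theorem. The finiteness
result that is needed is proved as well.\par}
\medskip\hrule\bigskip\bigskip

Let $X$ be a projective variety over a field, and suppose that the cohomology of
$\cO_X$ consists of the constants. A perfect complex $Y$ on~$X$ has an
evaluation map $R\Gamma(Y)\otimes\cO_X\to Y$, whose cone has no cohomology. By
additivity, the $K$-theory of the ground field splits off the $K$-theory of~$X$.
The purpose of this paper is to carry out the same argument for sheaves of
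topological spaces.

Such ``non-linear sheaves'' were studied by \textsc{H\"uttemann}, first on
projective spaces \cite{H-Proj} and then on the toric variety $X_P$ of a lattice
polytope~$P$ \cite{H-Finiteness,H-Toric}. The part of $R\Gamma$ is played by the
total cofibre~$\Gamma$, and that of the $K$-theory of the field by
\textsc{Waldhausen}'s space $A(*)$. Writing $\Knl(X_P)$ for the $K$-theory of
homotopy finite non-linear sheaves, we prove the main result of \cite{H-Toric}:

\bigbreak\noindent
{\bf Theorem~\ref{thm:splitting}.} {\it Suppose that the \textsc{Ehrhart}
polynomial of the $n$-dimensional lattice polytope $P\subset\bR^n$ has exactly
$k\geq0$ distinct integral roots. Then the functor
$(Y,K_0,\ldots,K_k)\mapsto Y\vee\bigvee_{i=0}^kK_i\wedge\cO(-i)$ induces a
homotopy equivalence
\[\Knl(X_P)^{[k]}\times A(*)^{k+1}\longrightarrow\Knl(X_P)\ .\]
The first factor is the $K$-theory of the homotopy finite sheaves $Y$ for which
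$\Gamma(Y)$, $\Gamma(Y(1))$, \dots, $\Gamma(Y(k))$ are contractible.}
\medbreak

The difficulty is that $\Gamma$ is a colimit, so that it comes with no obvious
evaluation map. In \cite[\S2.6]{H-Toric} a zigzag through ``spread sheaves'' is
used instead. Its analysis rests on a vanishing theorem for total cofibres,
proved with regular neighbourhoods and with cofinality arguments for links and
antistars. The zigzag also leaves the category of locally cofibrant sheaves, so
a second category of sheaves is introduced; the splitting is then deduced from
the approximation and fibration theorems. Sheaves of modules were treated later
in \cite{H-Split}.

The new ingredient here is a natural map of sheaves
\[\Gamma(Y)\wedge B_+\wedge\cO\longrightarrow\Sigma^nY\ ,\]
where $B$ is a fixed diagram of contractible spaces. It is given by one
formula~\eqref{eq:e}, and a second formula~\eqref{eq:rotation} shows that
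$\Gamma$ turns it into an equivalence. This makes all the tools just listed
unnecessary. We take only definitions from \cite{H-Toric}. Apart from textbook
material on polytopes and homotopy theory, the proof uses the additivity theorem,
and \textsc{Ehrhart} reciprocity to interpret the number~$k$.

The closest precedent for this map is in \cite{H-Cofibres}. There a map in the
opposite direction, from the homotopy limit of a diagram of spectra to a loop
spectrum of its total cofibre, is built from the same diagram~$B$ and is shown
to be a stable equivalence by cell induction. (See \cite{Aoki} for the related
\textsc{Verdier} duality on posets, and \cite{BH} for toric varieties over the
sphere spectrum. We use no spectra, and so need no comparison with a stable
category of sheaves.) Our map is a \textsc{Pontryagin}--\textsc{Thom} collapse
of the kind familiar from \textsc{Atiyah} duality \cite{A-Thom}, and the
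homotopy is a version of the rotation trick of \cite{A-Bott}. Passing to the
cone of an evaluation map is the usual mutation through an exceptional object
\cite{Bondal}.

In \S\ref{sec:fans} we collect what is needed about the normal fan. In
\S\ref{sec:sheaves} we express $\Gamma$ in terms of the fan, compute it on
$\cO(-m)$ for $m\geq0$, and construct the evaluation map. The computation adapts
the classical treatment of toric line bundles, see \cite[\S3.5]{Fulton} and
\cite[\S\S9.1--9.2]{CLS}. In \S\ref{sec:K} we prove that $\Sigma^2\Gamma(Y)$ is
homotopy finite and deduce the theorem. The finiteness statement is due to
\textsc{H\"uttemann} \cite{H-Finiteness} and is quoted in \cite{H-Toric}. To keep
the paper self-contained we include a proof; it is \textsc{Serre}'s argument
\cite[II.5.14, III.5.2]{Hartshorne}, in the combinatorial form also used in
\cite[\S2]{H-Split}.

\section{On Normal Fans}
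\label{sec:fans}

Throughout, $P\subset\bR^n$ is an $n$-dimensional polytope with vertices
in~$\bZ^n$. Faces are non-empty, and $P$ counts as a face. We write $G\leq F$ for
inclusion, and $F\vee G$ for the smallest face containing $F$ and~$G$.

The one-point compactification of a locally compact space $Z$ is denoted
$Z^\infty$. It has base point~$\infty$, and $S^n=(\bR^n)^\infty$. Proper maps and
proper homotopies extend to these compactifications.

\subsection{Normal cones and nerves}
\label{subsec:cones}

For $u\in\bR^n$ let $\mu(u)$ be the face of $P$ on which $\langle-,u\rangle$
attains its minimum. The {\it barrier cone\/} and the {\it normal cone\/} of a
face $F$ are the mutually dual rational polyhedral cones
\[C_F=\operatorname{cone}\{p-f\mid p\in P,\ f\in F\}
  \qquad\text{and}\qquad N_F=\{u\mid F\leq\mu(u)\}\ .\]
The $N_F$ form a complete fan of pointed cones \cite[\S1.5]{Fulton}. The faces
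of $N_F$ are the $N_G$ with $G\geq F$; we have $N_F\cap N_G=N_{F\vee G}$ and
$N_P=\{0\}$. The relative interior of $N_F$ is $\{u\mid\mu(u)=F\}$, and we write
$\partial N_F$ for the relative boundary. The relative interiors, together
with~$\infty$, are the cells of a $CW$ structure on~$S^n$.

Let $B^A$ be the realisation of the nerve of the poset $\{G\mid G\leq A\}$. It
is a finite simplicial complex, and it is contractible since $A$ is a terminal
object. Its points are the convex combinations $p=\sum t_G[G]$ supported on a
chain of faces of~$A$. Choose vectors $u_G$ with $\mu(u_G)=G$, so that $u_P=0$,
and define
\[c\colon B^P\longrightarrow\bR^n,\qquad\sum t_G[G]\longmapsto\sum t_Gu_G\ .\]

\begin{lemma}
\label{lem:dual}
Let $D_F'\subset D_F\subseteq B^P$ be the realisations of the nerves of
$\{G\mid F\leq G\neq P\}$ and $\{G\mid F\leq G\}$. There are homeomorphisms
$D_F/D_F'\cong N_F^\infty$, compatible with the inclusions as $F$ varies. (Here
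$D_P/\emptyset=S^0$.)
\end{lemma}

\begin{proof}
The complement $D_F\setminus D_F'$ is given by $t_P>0$. On it consider the map
$p\mapsto c(p)/t_P$. It carries the part $t_P>0$ of a simplex
$G_1<\ldots<G_r<P$ homeomorphically onto the simplicial cone spanned by
$u_{G_1},\ldots,u_{G_r}$. These cones form a barycentric subdivision of~$N_F$.
Hence $D_F\setminus D_F'\cong N_F$, and we compactify.
\end{proof}

\begin{lemma}
\label{lem:gap}
There is $\delta>0$ such that $|u-v-c(p)|\geq\delta$ whenever $F\not\leq A$,
$u\in N_F$, $v\in N_A$ and $p\in B^A$.
\end{lemma}

\begin{proof}
Let $G\leq A$ be the smallest face occurring in $p$ with positive coefficient.
Every summand of $v+c(p)$ attains its minimum over $P$ at all points of~$G$, and
the summand $t_Gu_G$ does so nowhere else. Thus $\mu(v+c(p))=G$, and
$v+c(p)\notin N_F$. So the compact set $c(B^A)$ is disjoint from the polyhedral,
hence closed, cone $N_F-N_A$, and has positive distance from it. There are only
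finitely many pairs $(F,A)$.
\end{proof}

\subsection{Some contractible subfans}

\begin{lemma}
\label{lem:subfan}
For $x\in\bR^n$ and $m\geq0$ let $Z=Z(x,m)$ be the union of the cones $N_F$ with
$x\in C_F-mF$.
\begin{enumerate}
\item If $m=0$ and $x=0$, then $Z=\bR^n$.
\item If $m>0$ and $x\in\inte(-mP)$, then $Z=\{0\}$.
\item In all other cases $Z^\infty$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(u)=\min_{p\in P}\langle x+mp,u\rangle$, and let $Q$ be the closed
convex cone $\{\phi\geq0\}$. On $N_F$ the function $\phi$ equals the linear form
$\langle x+mf,-\rangle$, for any $f\in F$. By duality of $C_F$ and~$N_F$, the set
$Z$ is therefore the union of those cones of the fan which lie in~$Q$. In
case~(1) we have $Q=\bR^n$, and in case~(2) we have $Q=\{0\}$.

In case~(3) there is $q\in Q$ with $-q\notin Q$. For $m=0$ take $q=x$. For $m>0$
take the inward normal of a linear half-space containing the $n$-dimensional
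polytope $x+mP$. For $u\in Q$ and $t\geq0$ we have
$|u+tq|\geq t\cdot\operatorname{dist}(-q,Q)$. So $(u,t)\mapsto u+tq$ is a proper
map $Q\times[0,\infty)\to Q$, and it extends to a contraction of $Q^\infty$
parametrised by $[0,\infty]$.

It remains to deform $Q^\infty$ onto $Z^\infty$. We obtain $Q$ from $Z$ by
adjoining the sets $N\cap Q$, for the cones $N\not\subseteq Q$ of the fan, in
order of increasing dimension. Each meets the part already built in
$\partial N\cap Q$. Choose $w$ in the relative interior of $N$ with $\phi(w)<0$,
and put $\tau(u)=\min_i\ell_i(u)/\ell_i(w)$, where $\ell_i\geq0$ are the facet
inequalities of~$N$. The homotopy $h_s(u)=u-s\tau(u)w$, $0\leq s\leq1$, is a
strong deformation retraction of $N$ onto $\partial N$. For $u\in N\cap Q$ it
satisfies
\[\phi(h_s(u))\geq s\tau(u)\,|\phi(w)|\ .\]
Thus it preserves $N\cap Q$. It is also proper there, since a bound on $h_s(u)$
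gives a bound on $s\tau(u)$ and hence on~$u$. So each step deformation retracts
onto the previous one after compactification.
\end{proof}

\section{Total Cofibres and the Evaluation Map}
\label{sec:sheaves}

\subsection{Sheaves of spaces and their twists}

We recall the definitions of \cite[\S\S2.1--2.3, \S3.1]{H-Toric}. Spaces are
pointed and compactly generated. Let $S$ be a discrete abelian pointed monoid. A
{\it cofibration\/} of $S$-spaces is a retract of a map obtained by attaching
free cells $D^r_+\wedge S$. A {\it weak equivalence\/} is an equivariant map that
is a weak homotopy equivalence. An $S$-space is {\it finite\/} if it is built
from a point using finitely many free cells. Forgetting the action preserves
cofibrations. We write $\Chf$ for the category of cofibrant spaces (without
action) which are weakly equivalent to finite ones.

A {\it diagram\/} is a functor $F\mapsto Y^F$ from the poset of faces of $P$ to
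spaces. The image of $y\in Y^G$ in~$Y^F$, for $G\leq F$, is written $y|_F$. Smash
products, cofibrations and weak equivalences of diagrams are defined
componentwise. Let $S_F$ be the pointed monoid $(C_F\cap\bZ^n)_+$.

\begin{definition}
A (locally cofibrant non-linear) {\it sheaf\/} is a diagram $Y$ in which each
$Y^F$ is a cofibrant $S_F$-space, such that for $G\leq F$ the structure map is
$S_G$-equivariant and induces a weak equivalence $Y^G\wedge_{S_G}S_F\to Y^F$.
It is {\it homotopy finite\/} if a zigzag of weak equivalences joins it to a
sheaf whose components are finite $S_F$-spaces. The category of homotopy finite
sheaves and equivariant maps is denoted~$\cH$; in \cite{H-Toric} it is called
$\mathfrak{hCoh}(P)_{\mathrm{hf}}$.
\end{definition}

For $j\in\bZ$ the sheaf $\cO(j)$ has components
$\big((C_F+jF)\cap\bZ^n\big)_+$, and $\cO=\cO(0)$. The $S_F$-space $\cO(j)^F$ is
freely generated by $jw$, for any vertex $w$ of~$F$. The {\it twist\/} $Y(j)$ has
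components $Y^F\wedge_{S_F}\cO(j)^F\cong Y^F$. Since $Y(i)(j)\cong Y(i+j)$,
twisting is a self-equivalence of~$\cH$; it preserves componentwise equivariant
cofibrations and weak equivalences. Finally we have the functors
\[\psi_j\colon\Chf\longrightarrow\cH,\qquad K\longmapsto K\wedge\cO(j)\ .\]

\subsection{Total cofibres in terms of the fan}
\label{subsec:Gamma}

The {\it total cofibre\/} of a diagram $Y$ is the quotient of pointed homotopy
colimits
\[\Gamma(Y)=\operatorname{hocolim}_FY^F\big/\operatorname{hocolim}_{F\neq P}Y^F\ .\]
(In \cite[\S2.4]{H-Toric} the empty face is included with value~$*$. This changes
neither term.)

\begin{lemma}
\label{lem:model}
There is a natural homeomorphism
\[\Gamma(Y)\cong\Big(\bigvee_FY^F\wedge N_F^\infty\Big)\Big/\sim\ ,\]
where $y\wedge u\sim y|_F\wedge u$ for $G\leq F$, $y\in Y^G$ and
$u\in N_F\subseteq N_G$.
\end{lemma}

\begin{proof}
By definition the two homotopy colimits are the coends of $Y^F\wedge(D_F)_+$ and
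of $Y^F\wedge(D_F')_+$. Their quotient is the coend of $Y^F\wedge(D_F/D_F')$. Now
apply Lemma~\ref{lem:dual}.
\end{proof}

We use this description from now on, and write $[y,u]$ for the class of
$y\wedge u$. The constant diagram $S^0$ has $\Gamma(S^0)=S^n$. The functor
$\Gamma$ commutes with colimits and with smashing by a fixed space, and hence
with mapping cones. The skeleta of the fan give a filtration
\begin{equation}
\label{eq:filtration}
*=\Gamma_{-1}\subseteq\Gamma_0\subseteq\ldots\subseteq\Gamma_n=\Gamma(Y)\ ,
\end{equation}
in which $\Gamma_d$ arises from $\Gamma_{d-1}$ by attaching
$Y^F\wedge N_F^\infty$ along $Y^F\wedge(\partial N_F)^\infty$ for each $F$ with
$\dim N_F=d$. By the pushout product property and the gluing lemma, $\Gamma$
preserves cofibrations and weak equivalences between diagrams of cofibrant
spaces.

\subsection{Total cofibres of non-positive twists}

\begin{proposition}
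\label{prop:twists}
The map of diagrams $S^0\to\cO$ given by $0\in\bZ^n$ induces a homotopy
equivalence $S^n\to\Gamma(\cO)$. For $m>0$ we have
$\Gamma(\cO(-m))\simeq\big(\inte(-mP)\cap\bZ^n\big)_+$.
\end{proposition}

\begin{proof}
Let $m\geq0$. The diagram $\cO(-m)$ is a wedge indexed by $x\in\bZ^n$. The
summand for $x$ has value $S^0$ on the faces $F$ with $x\in C_F-mF$, and value
$*$ on the others. By Lemma~\ref{lem:model},
\[\Gamma(\cO(-m))\cong\bigvee_{x\in\bZ^n}Z(x,m)^\infty\ ,\]
and Lemma~\ref{lem:subfan} identifies the summands.
\end{proof}

\subsection{The evaluation map}

Take $\delta$ from Lemma~\ref{lem:gap}, and fix a homotopy equivalence
$\rho\colon S^n\to S^n$ which sends the complement of the open $\delta$-ball
around $0$ to the base point. For $u\in N_F$, $v\in N_A$ and $p\in B^A$ we then
have
\begin{equation}
\label{eq:support}
\rho(u-v-c(p))\neq\infty\quad\Longrightarrow\quad F\leq A\ .
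\end{equation}
Let $B_+$ denote the diagram $A\mapsto B^A_+$. The projection $B_+\to S^0$ is a
weak equivalence.

\begin{construction}
For a sheaf $Y$ and a face $A$ we define
$e^A\colon\Gamma(Y)\wedge B^A_+\to S^n\wedge Y^A$. For $y\in Y^F$, $u\in N_F$ and
$p\in B^A$ put
\begin{equation}
\label{eq:e}
e^A\big([y,u]\wedge p\big)=\rho(u-c(p))\wedge y|_A
\end{equation}
if $F\leq A$, and take the base point otherwise. This is continuous on each
$Y^F\wedge N_F^\infty\wedge B^A_+$, because $B^A$ is compact. The factor
$\rho(u-c(p))$ does not depend on $F$ or~$A$, and by \eqref{eq:support} with
$v=0$ it is the base point whenever $y|_A$ is undefined. Hence the formula
respects the identifications in $\Gamma(Y)$, and it is compatible with
enlarging~$A$. We obtain a map of diagrams
$e\colon\Gamma(Y)\wedge B_+\to\Sigma^nY$. Extending each $e^A$ to an
$S_A$-equivariant map gives the {\it evaluation map\/}
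\[\varepsilon_Y\colon\Gamma(Y)\wedge B_+\wedge\cO\longrightarrow\Sigma^nY\ .\]
It is a map of sheaves, natural in~$Y$.
\end{construction}

\begin{theorem}
\label{thm:evaluation}
For every sheaf $Y$ the map $\Gamma(\varepsilon_Y)$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:twists} and contractibility of the $B^A$, the inclusion
$B_+\to B_+\wedge\cO$ induces an equivalence of total cofibres. It is therefore
enough to treat
\[\Gamma(e)\colon\Gamma(Y)\wedge\Gamma(B_+)\longrightarrow S^n\wedge\Gamma(Y)\ .\]
Let $0\leq\theta\leq\pi/2$. For $y\in Y^F$, $u\in N_F$, $p\in B^A$ and $v\in N_A$
put
\begin{equation}
\label{eq:rotation}
H_\theta\big([y,u]\wedge[p,v]\big)
 =\rho\big(u\cos\theta-v\sin\theta-c(p)\big)\wedge
  \big[y,\ u\sin\theta+v\cos\theta\big]
\end{equation}
if $F\leq A$, and take the base point otherwise. When $F\leq A$ we have
$v\in N_A\subseteq N_F$, so the second factor is defined by convexity of~$N_F$.
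When $F\not\leq A$ the first factor is the base point, by~\eqref{eq:support}. As
before, it follows that the formula respects the identifications in $\Gamma(Y)$
and in $\Gamma(B_+)$. Rotation preserves $|u|^2+|v|^2$ and $c$ is bounded, so the
formula extends continuously to
$Y^F\wedge N_F^\infty\wedge B^A_+\wedge N_A^\infty\wedge[0,\pi/2]_+$. Thus $H$ is
a pointed homotopy.

Since $[y,v]=[y|_A,v]$, we have $H_0=\Gamma(e)$. At the other end,
\[H_{\pi/2}\big([y,u]\wedge[p,v]\big)=g[p,v]\wedge[y,u]
  \qquad\text{with}\qquad g[p,v]=\rho(-v-c(p))\ .\]
Shrinking $c$ linearly to zero deforms $g$ into the composite of
$\Gamma(B_+)\to\Gamma(S^0)=S^n$ and $v\mapsto\rho(-v)$. Both are homotopy
equivalences. Hence so are $g$, $H_{\pi/2}$ and~$H_0$.
\end{proof}

\section{The Splitting of Algebraic $K$-Theory}
\label{sec:K}

\subsection{Finiteness}

Let $R_F=\bZ[C_F\cap\bZ^n]$, with monomials written~$z^x$. This ring is
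noetherian by \textsc{Gordan}'s lemma. If $v$ and $w$ are vertices of $P$ and
$w\in F$, then $C_{F\vee v}=C_F+\bR(v-w)$, since both sides have dual cone
$N_F\cap N_v$. So $R_{F\vee v}$ is obtained from $R_F$ by inverting~$z^{v-w}$. In
particular $R_F$ is a localisation of $R_G$ whenever $G\leq F$.

Call a diagram $M$ of abelian groups {\it coherent\/} if each $M^F$ is a finitely
generated $R_F$-module, and if for $G\leq F$ the structure map is $R_G$-linear
and induces an isomorphism $M^G\otimes_{R_G}R_F\cong M^F$. The reduced free
abelian groups $\tilde\bZ[\cO(j)]$ are examples. Define a chain complex
$\mathcal{C}(M)$ by
\[\mathcal{C}_d(M)=\bigoplus_{\dim N_F=d}M^F\ .\]
Its differential consists of the structure maps of~$M$, multiplied by the
incidence numbers of the cells of $S^n$ from \S\ref{subsec:cones}.

\begin{lemma}
\label{lem:Serre}
If $M$ is coherent, the groups $H_d\,\mathcal{C}(M)$ are finitely generated.
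\end{lemma}

\begin{proof}
For $M=\tilde\bZ[\cO(-m)]$ with $m\geq0$ this follows from
Proposition~\ref{prop:twists}, as $\mathcal{C}(M)$ is then the reduced cellular
chain complex of $\Gamma(\cO(-m))$. We show that every coherent $M$ is a quotient
of a finite sum $V$ of such diagrams.

Let $v$ be a vertex and $s\in M^v$. Since $M^{v\vee w}$ is the localisation of
$M^w$ at $z^{v-w}$, there are $m\geq0$ and elements $s_w\in M^w$, one for each
vertex~$w$, with $s_w=z^{m(v-w)}s$ in $M^{v\vee w}$. The difference
\[s_w-z^{m(w'-w)}s_{w'}\in M^{w\vee w'}\]
vanishes in $M^{v\vee w\vee w'}$, so it is annihilated by $z^{l(v-w)}$ for
large~$l$. After replacing $m$ by $m+l$ and each $s_w$ by $z^{l(v-w)}s_w$, all
these differences are zero. Then $z^{-mw}\mapsto s_w$ defines a map
$\tilde\bZ[\cO(-m)]\to M$ whose image contains $s_v=s$. Letting $s$ run through
finite generating sets of all the $M^v$ gives the surjection $V\to M$.

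Its kernel $M'$ is coherent, since the $R_F$ are noetherian and localisation is
exact. The exact sequence
$H_d\,\mathcal{C}(V)\to H_d\,\mathcal{C}(M)\to H_{d-1}\,\mathcal{C}(M')$ now
proves the lemma for all $M$ by induction on~$d$, starting with $d=-1$.
\end{proof}

\begin{proposition}
\label{prop:finite}
If $Y\in\cH$, then $\Sigma^2\Gamma(Y)\in\Chf$.
\end{proposition}

\begin{proof}
The total homology $\tilde H_*(Y^F)$ is a finitely generated $R_F$-module, by
induction over the cells of a finite model of~$Y^F$. For $G\leq F$ we have
\[\tilde H_*(Y^G)\otimes_{R_G}R_F\cong\tilde H_*(Y^G\wedge_{S_G}S_F)
  \cong\tilde H_*(Y^F)\ ,\]
where the first isomorphism comes from cell induction and exactness of
localisation. So the diagrams $\tilde H_q(Y)$ are coherent, and almost all of
them vanish. The spectral sequence of the filtration~\eqref{eq:filtration} has
the complexes $\mathcal{C}(\tilde H_q(Y))$ as the rows of its $E^1$-term. By
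Lemma~\ref{lem:Serre}, the total homology of $\Gamma(Y)$ is finitely generated.
A simply connected space with this property is weakly equivalent to a finite
complex \cite[Proposition~4C.1]{Hatcher}.
\end{proof}

\subsection{Algebraic $K$-theory and mapping cones}

For a category $\mathcal{A}$ with cofibrations and weak equivalences let
$K(\mathcal{A})=\Omega|h\mathcal{S}_\bullet\mathcal{A}|$, as in~\cite{W}. Then
$A(*)=K(\Chf)$. By definition $\Knl(X_P)=K(\cH)$, where a cofibration in $\cH$ is
a map whose $F$-component is a cofibration of $S_F$-spaces for all~$F$.

For $j\geq-1$ let $\cH^{[j]}\subseteq\cH$ be the full subcategory of sheaves with
$\Sigma^2\Gamma(Y(i))\simeq*$ for $0\leq i\leq j$; thus $\cH^{[-1]}=\cH$. Let
$\cH^{[j]}_0\subseteq\cH^{[j]}$ be defined in the same way without~$\Sigma^2$. By
\S\ref{subsec:Gamma} these subcategories are closed under weak equivalences and
under pushouts along cofibrations, and hence under mapping cones. They inherit
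cofibrations and weak equivalences from~$\cH$.

An exact functor $U$ induces a homomorphism $U_*$ on the homotopy groups of
$K$-theory, and weakly equivalent functors induce the same one. The {\it
additivity theorem\/} \cite[1.3.2, 1.4.2]{W} says that $U_*=U'_*+U''_*$ for a
cofibration sequence $U'\rightarrowtail U\twoheadrightarrow U''$ of exact
functors. This means an objectwise cofibration sequence such that
$U'Z\cup_{U'Y}UY\to UZ$ is a cofibration for every cofibration $Y\to Z$.

\begin{lemma}
\label{lem:cone}
Let $\eta\colon U\to V$ be a natural transformation of exact functors with values
in one of the categories above. Its mapping cone $L=V\cup_UCU$ is exact, and
$L_*=V_*-U_*$. In particular $\Sigma_*=-\id$.
\end{lemma}

\begin{proof}
For a cofibration $Y\to Z$, the map $VZ\cup_{VY}LY\to LZ$ is a cobase change of
the cofibration $UZ\cup_{UY}CUY\to CUZ$. So $L$ preserves cofibrations. It also
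preserves the zero object, pushouts along cofibrations, and weak equivalences.
Thus $V\rightarrowtail L\twoheadrightarrow\Sigma U$ is a cofibration sequence of
exact functors, and $L_*=V_*+(\Sigma U)_*$. The case $\eta=\id$, where
$L\simeq*$, gives $(\Sigma U)_*=-U_*$.
\end{proof}

\subsection{Splitting off copies of $A(*)$}

\begin{lemma}
\label{lem:step}
Let $j\geq0$, and suppose that $mP$ has no interior lattice point for
$1\leq m\leq j$. Let $\iota\colon\cH^{[j]}\to\cH^{[j-1]}$ be the inclusion. Then
$\iota\vee\psi_{-j}$ induces a homotopy equivalence
\[K(\cH^{[j]})\times A(*)\longrightarrow K(\cH^{[j-1]})\ .\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_{-j}$. By Proposition~\ref{prop:twists}, the space
$\Gamma\big((\psi K)(i)\big)\cong K\wedge\Gamma(\cO(i-j))$ is contractible for
$0\leq i<j$, so $\psi$ takes values in $\cH^{[j-1]}$. By
Proposition~\ref{prop:finite} there is an exact functor
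\[T\colon\cH^{[j-1]}\longrightarrow\Chf,\qquad Y\longmapsto\Sigma^2\Gamma(Y(j))\ .\]
We have $T\iota\simeq*$ by definition, and $T\psi\simeq\Sigma^{n+2}$ by
Proposition~\ref{prop:twists}.

Suspending $\varepsilon_{Y(j)}$ twice and twisting by $-j$ gives a natural map
\[T(Y)\wedge B_+\wedge\cO(-j)\longrightarrow\Sigma^{n+2}Y\ .\]
Its source is naturally weakly equivalent to $\psi T(Y)$, so source and target
are exact endofunctors of $\cH^{[j-1]}$. Let $L(Y)$ be its mapping cone.
Theorem~\ref{thm:evaluation} shows that $\Gamma\big(L(Y)(j)\big)\simeq*$, so $L$
is an exact functor $\cH^{[j-1]}\to\cH^{[j]}$. Moreover
$L\iota\simeq\Sigma^{n+2}$, because $T\iota\simeq*$. With Lemma~\ref{lem:cone} we
obtain
\[\iota_*L_*+\psi_*T_*=(-1)^n,\qquad T_*\iota_*=0,\qquad
  T_*\psi_*=(-1)^n,\qquad L_*\iota_*=(-1)^n\ .\]
By the first identity, $(a,b)\mapsto\iota_*a+\psi_*b$ is surjective. If
$\iota_*a+\psi_*b=0$, then applying $T_*$ gives $b=0$, and applying $L_*$ then
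gives $a=0$. So our map is bijective on all homotopy groups. It is the looping of
a map of connected $CW$ complexes, and hence a homotopy equivalence.
\end{proof}

The \textsc{Ehrhart} polynomial $E_P$ satisfies $E_P(m)=\#(mP\cap\bZ^n)>0$ for
integers $m\geq0$. By reciprocity, $(-1)^nE_P(-m)$ is the number of interior
lattice points of $mP$ for $m>0$ \cite[\S IV.6]{Ewald}. Adding a vertex of $P$ to
an interior lattice point of $mP$ gives one of $(m+1)P$. So if $E_P$ has $k$
distinct integral roots, they are $-1,\ldots,-k$, and Lemma~\ref{lem:step}
applies for $0\leq j\leq k$.

The first factor of the splitting is described by $\cH_0^{[k]}$ in the
introduction of \cite{H-Toric}, and by $\cH^{[k]}$ in
\cite[Theorem~3.3.6]{H-Toric}. We obtain both versions.

\begin{theorem}
\label{thm:splitting}
Suppose that the \textsc{Ehrhart} polynomial of the $n$-dimensional lattice
polytope $P\subset\bR^n$ has exactly $k\geq0$ distinct integral roots. Let
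$\Knl(X_P)^{[k]}$ denote either $K(\cH^{[k]})$ or $K(\cH^{[k]}_0)$. Then the
functor $(Y,K_0,\ldots,K_k)\mapsto Y\vee\bigvee_{i=0}^kK_i\wedge\cO(-i)$ induces
a homotopy equivalence
\[\Knl(X_P)^{[k]}\times A(*)^{k+1}\longrightarrow\Knl(X_P)\ .\]
\end{theorem}

\begin{proof}
For $\cH^{[k]}$, compose the equivalences of Lemma~\ref{lem:step} for
$j=k,\ldots,0$. The functor $\Sigma^2$ maps $\cH^{[k]}$ to $\cH_0^{[k]}$, and by
Lemma~\ref{lem:cone} it induces an inverse, on homotopy groups, to the inclusion
$K(\cH_0^{[k]})\to K(\cH^{[k]})$. This gives the other version.
\end{proof}

\end{document}
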